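\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cont}{\operatorname{Cont}}

\begin{document}

\title[Displaceability of pre-Lagrangian orbits in dimension three]{On displaceability of pre-Lagrangian toric orbits in dimension three: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for every two-dimensional orbit of every compact contact toric $3$-manifold, whether it can be displaced by a contact isotopy. In tight lens spaces the answer is given by an explicit staircase function. It agrees neither with the method of probes nor with Floer-theoretic potential functions. Orbits beyond the reach of probes are displaced using rotation numbers of circle maps, and intervals of orbits at which the potential has no critical point are shown to be non-displaceable using Seiberg--Witten theory. Exactly one overtwisted contact toric $3$-manifold has a non-displaceable orbit. This manifold is not orderable, which disproves a conjecture of Marinkovi\'c and Pabiniak.
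\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a symplectic toric manifold or orbifold is to find out which of its Lagrangian orbits can be moved off themselves by a Hamiltonian isotopy. There are two standard tools.
\begin{itemize}
\item[(A)] An orbit is non-displaceable if a Floer-theoretic potential function has a critical point over it (\cite{FOOO}, \cite{WW}).
\item[(B)] An orbit is displaceable if it lies less than halfway along a probe (\cite{McDuff}, \cite{ABM}).
\end{itemize}
These tools leave open sets of orbits undecided, even in the cyclic quotients $\C^2/\Z_p$ (\cite{WW}, \cite{ABM}).

Marinkovi\'c and Pabiniak \cite{MP} posed the same problem for contact isotopies and the pre-Lagrangian orbits of contact toric manifolds. In dimension three they showed that all orbits of the standard $\Sp^3$ and $\Sp^1\times\Sp^2$ are displaceable, that none is displaceable when the action is free, and that some are displaceable in every other case. Each tight toric lens space has a non-displaceable orbit, by Borman and Zapolsky \cite{BZ} for $\R\mathbb P^3$ and by Granja, Karshon, Pabiniak and Sandon \cite{GKPS} in general. The aim of this paper is to solve the problem completely in dimension three.

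The answer is stated in terms of the following model. Give $\C\times\R/\Z$ the contact form $dz+\rho\,d\tau$, where $w\in\C$, $\rho=\pi|w|^2$ and $\tau=\arg w/2\pi$. Put
$$N_A=\{\rho\le A\},\qquad U_R=\{\rho<R\},$$
and for $1<R<\infty$ define
\begin{equation}\label{delta}
\delta(R)=\max\Big\{\,k+\frac1m\ \Big|\ k,m\in\Z,\ k\ge0,\ m\ge1,\ 2k+\frac1m<R\,\Big\}.
\end{equation}
For instance, $\delta$ equals $1$ on $(1,2]$, $\frac43$ on $(\frac73,\frac52]$, $\frac32$ on $(\frac52,3]$ and $2$ on $(3,4]$.

A two-dimensional orbit $L$ of a tight toric lens space $L(p,q)$, $p\geq2$, splits it into two solid tori $N$ and $N^*$. The complement of the core of $N^*$ is $U_{p/q}$, and in it $N=N_A$ for some $A$. In the same way $N^*=N_{A^*}\subset U_{p/q^*}$, where $0<q^*<p$ and $qq^*\equiv1 \bmod p$. See Section \ref{sec lens}.

\begin{theorem}\label{thm lens}
An orbit $L$ of the tight toric lens space $L(p,q)$ is displaceable if and only if
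$$A<\delta(p/q)\qquad\text{or}\qquad A^*<\delta(p/q^*).$$
\end{theorem}

\begin{example}\label{ex}
The orbits of $L(5,2)$ are parametrized by $A\in(0,\frac52)$, and $A^*=\frac{5-2A}{3-A}$. Probes displace those with $A<\frac54$ or $A>2$. The potential has no critical point when $A<\frac32$. By Theorem \ref{thm lens} the non-displaceable orbits are exactly those with $\frac43\le A\le2$. So the gap $[\frac54,\frac32)$ between (A) and (B) contains an interval of each kind.
\end{example}

Infinitely many lens spaces contain such an interval of non-displaceable orbits that the potential does not see (Remark \ref{rem potential}). Behind Theorem \ref{thm lens} is a sharp packing statement in $\C\times\R/\Z$, the setting of the non-squeezing theorems of \cite{El91} and \cite{EKP}.

\begin{theorem}\label{thm tubes}
Let $1<R<\infty$ and $0<A<R$. The solid torus $N_A$ can be displaced by a compactly supported contact isotopy of $U_R$ if and only if $A<\delta(R)$.
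\end{theorem}

A disc of area $A$ is displaceable in a disc of area $R$ only if $A<R/2$. Contact isotopies can do better: $N_{1.99}$ is displaceable in $U_{3.01}$.

We turn to the remaining manifolds. An orbit of a non-free action has two angles $a$ and $a^*$, which are the angles swept by the moment map on its two sides (Section \ref{sec toric}).

\begin{theorem}\label{thm rest}
Let $V$ be a compact connected contact toric $3$-manifold whose action is not free and which is not a tight lens space $L(p,q)$ with $p\geq 2$. A two-dimensional orbit of $V$ is non-displaceable if and only if $a=a^*=\pi$.
\end{theorem}

Together with the free case \cite{MP}, Theorems \ref{thm lens} and \ref{thm rest} cover all two-dimensional orbits in dimension three. The exception in Theorem \ref{thm rest} is a single orbit in a single overtwisted $\Sp^1\times\Sp^2$, and this orbit is an entire fiber of the moment map.

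It is conjectured in \cite{MP} that a compact contact toric manifold which is not orderable, in the sense of Eliashberg and Polterovich \cite{EP}, has only displaceable pre-Lagrangian toric fibers.

\begin{theorem}\label{thm conj}
The conjecture is false. The contact toric manifold with $a=a^*=\pi$ is not orderable and has a non-displaceable pre-Lagrangian toric fiber.
\end{theorem}

For the non-orderability we prove that no overtwisted contact toric $3$-manifold is orderable (Proposition \ref{prop nonord}). The first non-orderable overtwisted manifold, a $3$-sphere, was found recently by Hedicke \cite{Hed}.

Several ideas in the proofs come from elsewhere. The rotation numbers of products of circle maps were studied by Jankins and Neumann \cite{JN}; see also \cite{CW}. Their link with contact structures transverse to circle fibrations appears in \cite{Gir01} and \cite{LM}, and the link between positive paths and fiberwise starshaped domains appears in \cite{EKP}. Our obstruction uses cuts in the sense of Lerman \cite{Lcuts}, which are close to Gay's handles \cite{Gay}. It resembles the four-dimensional obstructions of Lisca and Mati\'c \cite{LM} and the algorithm of Ozsv\'ath and Szab\'o \cite{OS}. A new difficulty here is that a displaced solid torus may be linked with the original one in an arbitrary way, so no Seifert fibration is available. Proposition \ref{prop nonord} adapts Sikorav's trick \cite{Sik} and, like \cite{HS}, derives non-orderability by shortening the Reeb flow.

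Our methods are three-dimensional and do not decide the conjecture in higher dimensions. We also do not know whether the Lagrangian lifts of the orbits in Remark \ref{rem potential} are displaceable.

\smallskip
{\bf Organization.} Section \ref{sec background} fixes notation. Section \ref{sec methods} develops two methods for displacing solid tori. In Section \ref{sec nonord} we prove Theorems \ref{thm rest} and \ref{thm conj}. Section \ref{sec rigid} contains the obstruction in tight lens spaces and the proofs of Theorems \ref{thm lens} and \ref{thm tubes}.

\section{Background on contact toric $3$-manifolds.}\label{sec background}

All contact structures are cooriented. We write $\Cont_0(V)$ for the identity component of the contactomorphism group. A compact set $Q\subset V$ is {\bf displaceable} if $\phi(Q)\cap Q=\emptyset$ for some $\phi\in\Cont_0(V)$. In open manifolds, isotopies have compact support.

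\subsection{Orbits and their angles.}\label{sec toric}
By Lerman's classification \cite[Theorem 2.18]{Lerman}, a compact connected contact toric $3$-manifold with non-free action is of the form
$$V(t_1,t_2)=[t_1,t_2]\times\T^2/\sim,\qquad \alpha=\cos t\,d\theta_1+\sin t\,d\theta_2 .$$
The moment map is $\mu(t)=(\cos t,\sin t)$. The directions $\mu(t_1)$ and $\mu(t_2)$ are rational, and at $t_i$ one collapses the circle annihilated by $\mu(t_i)$. The orbit $L=\{t\}\times\T^2$, with $t_1<t<t_2$, splits $V$ into closed solid tori $N$ and $N^*$, lying over $[t_1,t]$ and $[t,t_2]$. Its {\bf angles} are $a=t-t_1$ and $a^*=t_2-t$.

Let $v_0\in\Z^2$ be the primitive vector for which $\ell_0=\langle\mu,v_0\rangle$ vanishes at $t_1$ and is positive just after $t_1$. Complete it to a basis by a vector $v_1$ for which $\ell_1=\langle\mu,v_1\rangle$ is positive at $t_1$. In the corresponding angular coordinates, $\alpha=\ell_0\,d\tau+\ell_1\,dz$. Hence the region from $t_1$ up to the first zero of $\ell_1$, or up to $t_2$ if that comes first, is contactomorphic to some $U_R$, with
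\begin{equation}\label{rho}
\rho=\ell_0/\ell_1 .
\end{equation}
If $\ell_1$ has a zero in $(t_1,t_2]$, then $R=\infty$.

\begin{lemma}\label{lem angles}
\begin{itemize}
\item[(i)] If $a<\pi\le t_2-t_1$, then $N$ is displaceable.
\item[(ii)] If $a\le\pi$, then $\Int N$ is tight.
\item[(iii)] If $a\ge\pi$, then $N$ contains an overtwisted disc. If $a>\pi$, so does $\Int N$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $v_1$ by $v_1+jv_0$. As $j\to\infty$, the first zero of $\ell_1$ increases to $t_1+\pi$. So in case (i) the solid torus $N$ lies in a copy of $U_\infty$, where it is displaced by the cut-off lift of a translation of $\C$. In case (ii) every compact subset of $\Int N$ lies in a copy of some $U_R$, which is tight by Bennequin's theorem. For (iii), take the disc $\{z=0\}$ over $[t_1,t_1+\pi]$. Along its boundary $\ell_0=0$, so it is tangent to the contact planes there.
\end{proof}

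We will also use an elementary fact. If $\phi$ is a diffeomorphism and $\phi(L)\cap L=\emptyset$, then
\begin{equation}\label{sides}
\text{one of $N$, $N^*$ is disjoint from one of $\phi(N)$, $\phi(N^*)$.}
\end{equation}
Indeed, the connected set $\phi(L)$ misses one of $N,N^*$, and that solid torus then lies on one side of $\phi(L)$.

\subsection{Tight lens spaces.}\label{sec lens}
Suppose that $t_2-t_1<\pi$, so that the moment cone $C$ is strictly convex. Let $v_0,v_1,\dots,v_{n+1}$ be the Hirzebruch--Jung sequence of its dual cone. Thus $v_0$ and $v_{n+1}$ are the primitive inward normals of $C$, consecutive vectors form bases of $\Z^2$, and
$$v_{i-1}+v_{i+1}=b_iv_i,\qquad b_i\ge2,\qquad 1\le i\le n .$$
Write $\ell_i(x)=\langle x,v_i\rangle$ for $x\in C$.

If $n=0$, then $V$ is the standard sphere and $N\subset U_\infty$. If $n\ge1$, then $V=L(p,q)$, where
$$\frac pq=[b_1,\dots,b_n]=b_1-\frac1{[b_2,\dots,b_n]},\qquad \frac p{q^*}=[b_n,\dots,b_1].$$
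These are the manifolds that we call {\bf tight toric lens spaces}. By \eqref{rho}, the complement of the core of $N^*$ is $U_{p/q}$. The parameters of the orbit over the ray through $x$ are
$$A=\ell_0(x)/\ell_1(x),\qquad A^*=\ell_{n+1}(x)/\ell_n(x).$$

\begin{lemma}\label{lem delta}
Let $R=[b_1,\dots,b_n]$.
\begin{itemize}
\item[(i)] If $b_1=2k$, then $\delta(R)=k$.
\item[(ii)] If $b_1=2k+1$, then $\delta(R)=k+\frac1m$ with $2\le m\le n+1$, and $b_i=2$ for $2\le i\le m-1$. Here $m\ge3$ if and only if $n\geq 2$ and $b_2=2$.
\end{itemize}
In particular $1\le\delta(R)\le b_1/2$.
\end{lemma}

\begin{proof}
We have $b_1-1<R\le b_1$. In case (i) the maximum in \eqref{delta} is attained at the pair $(k-1,1)$. In case (ii) it is attained at $(k,m)$, where $m\geq2$ is the least integer with $2k+\frac1m<R$. Now $m\ge3$ means $b_1-R\ge\frac12$, that is, $n\geq2$ and $b_2=2$. In that case minimality of $m$ gives $[b_2,\dots,b_n]\le\frac{m-1}{m-2}$. The right-hand side is $[2,\dots,2]$ with $m-2$ entries. By induction the first $m-2$ entries on the left exist and equal $2$.
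\end{proof}

\subsection{Orderability.}
Let $V$ be closed and let $G$ be the universal cover of $\Cont_0(V)$. For $f,g\in G$ write $f\preceq g$ if $gf^{-1}$ is generated by a non-negative contact Hamiltonian. This relation is transitive and bi-invariant, and a pointwise inequality between Hamiltonians implies the same inequality between the elements they generate \cite{EP}. The manifold is {\bf orderable} if $\preceq$ is antisymmetric.

Let $\gamma^s\in G$ be the Reeb flow of a contact form. Every element of $G$ lies between $\gamma^{-c}$ and $\gamma^c$ for some $c$. If $\gamma^s\preceq1$ for some $s>0$, then $V$ is not orderable.

\section{Two methods for displacing.}\label{sec methods}

\subsection{Closed forms and solid tori.}
Call a closed $1$-form $\beta=\beta_\tau\,d\tau+\beta_z\,dz$ on $\T^2$ {\bf positive} if both of its coefficients are positive. It defines a solid torus
$$N(\beta)=\{\rho\le\beta_\tau/\beta_z\}\subset U_\infty .$$
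For example, $N_A=N(dz+A\,d\tau)$.

\begin{lemma}\label{lem forms}
Let $\beta^s$, $s\in[0,1]$, be a smooth family of cohomologous positive closed forms. There is a contact isotopy $\psi_s$ of $U_\infty$ with $\psi_s(N(\beta^0))=N(\beta^s)$. Its Hamiltonian at time $s$ can be supported arbitrarily close to $\partial N(\beta^s)$.
\end{lemma}

\begin{proof}
The symplectization of $\{\rho>0\}$ is the set of covectors in $T^*\T^2$ with both coefficients positive. The graph of $\beta^s$ is a Lagrangian submanifold which projects diffeomorphically onto $\partial N(\beta^s)$. Write $\partial_s\beta^s=df^s$. The motion of the graphs is generated by any Hamiltonian that restricts to $f^s$ on the graph of $\beta^s$, up to a sign fixed by conventions. Since the graph embeds in $U_\infty$, we may take the homogeneous lift of a contact Hamiltonian supported near $\partial N(\beta^s)$. The resulting isotopy carries $\partial N(\beta^0)$ to $\partial N(\beta^s)$, and hence the compact side to the compact side.
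\end{proof}

\subsection{Displacing beyond probes.}
The product of two circle maps of rotation number $A$ can have rotation number smaller than $2A$. The next proof turns this into a displacement.

\begin{proposition}\label{prop flex}
Let $k\ge0$ and $m\ge1$ be integers. If $A<k+\frac1m$ and $R>2k+\frac1m$, then $N_A$ is displaceable in $U_R$.
\end{proposition}

\begin{proof}
After increasing $A$ we may assume that $A=k+c$ with $0<c<\frac1m$. Fix $R'$ with $2k+\frac1m<R'<R$, and note that $A<R'$.

\smallskip
{\bf Step 1. Two closed forms.} Choose an increasing diffeomorphism $u_1$ of $\R$ with
$$u_1(z+\tfrac1m)=u_1(z)+\tfrac1m,\qquad u_1(0)=0,\qquad u_1(\tfrac1{2m})=c,$$
and put $u_2(z)=u_1(z-\frac1{2m})$. Let $\chi_1,\chi_2\ge0$ be functions on $\R/\Z$ of integral $1$, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. The forms
$$\beta_i=u_i'(z)\,dz+A\chi_i(\tau)\,d\tau$$
are closed and cohomologous to $dz+A\,d\tau$. Put $h_i=A\chi_i/u_i'$ and $h=h_1+h_2$.

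Consider the equation $\dot z=-h(\tau,z)$. Along a solution, $u_1(z)$ drops by $A$ while $\tau\in[0,\frac12]$, and $u_2(z)$ drops by $A$ while $\tau\in[\frac12,1]$. Take the solution with $z(0)=\frac1{2m}$. Then $z(\frac12)=-k$. Since $u_2(-k)=c-k-\frac1m$, we obtain
$$z(1)=z(0)-\big(2k+\tfrac1m\big).$$
The function $h$ is $\frac1m$-periodic in $z$, so this solution drops by the same amount in every period. Comparing with its translates, we see that for a large integer $J$ all solutions satisfy $z(\tau-J)-z(\tau)<JR'$ for all $\tau$.

\smallskip
{\bf Step 2. A solid torus containing both.} Let $z(\cdot)$ be the solution through the point $(\tau,z)\in\R^2$, and define
$$\theta(\tau,z)=R'\tau+\frac1J\int_{\tau-J}^{\tau}z(\sigma)\,d\sigma .$$
Then $\eta=d\theta$ descends to a closed form on $\T^2$ cohomologous to $dz+R'd\tau$, and $\eta_z>0$. Differentiating $\theta$ along solutions gives
$$\eta_\tau-h\eta_z=R'+\frac{z(\tau)-z(\tau-J)}J>0 .$$
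So $\eta$ is positive, and the compact sets $Q_i=\{\rho\le h_i\}$ lie in $\Int N(\eta)$.

\smallskip
{\bf Step 3. Identification with the round model.} For $s\in[0,1]$ put
$$\eta^s=(1-s)(dz+R'd\tau)+s\eta,\qquad \beta^s=\frac A{R'}\,\eta^s+\Big(1-\frac A{R'}\Big)dz .$$
Each is a family of cohomologous positive closed forms, and $N(\beta^s)\subset\Int N(\eta^s)$. Lemma \ref{lem forms}, applied to both families at once, gives a contactomorphism taking the pair $(N_{R'},N_A)$ to $(N(\eta),N(\beta))$, where $\beta=\beta^1$. It therefore suffices to displace $N(\beta)$ inside $\Int N(\eta)$.

\smallskip
{\bf Step 4. The displacement.} For $\varepsilon\in(0,1]$ the form $\beta_i^\varepsilon=\varepsilon\beta+(1-\varepsilon)\beta_i$ is positive and cohomologous to $\beta$. The condition $\beta_\tau\eta_z<\eta_\tau\beta_z$ is convex in $\beta$, so $N(\beta_i^\varepsilon)\subset\Int N(\eta)$. By Lemma \ref{lem forms}, a contact isotopy of $\Int N(\eta)$ ends at a map $\psi_i$ which takes $N(\beta)$ to $N(\beta_i^\varepsilon)$. For small $\varepsilon$, this solid torus lies in any given neighborhood of $Q_i$.

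Now $Q_1\subset\{\operatorname{Im}w\ge0\}$ and $Q_2\subset\{\operatorname{Im}w\le0\}$. Lift a small upward translation of $\C$ to a contact isotopy and cut it off inside $\Int N(\eta)$. Its endpoint $g$ satisfies $g(Q_1)\cap Q_2=\emptyset$. For small $\varepsilon$ it follows that $\psi_2^{-1}g\psi_1$ displaces $N(\beta)$.
\end{proof}

\subsection{Solid tori with overtwisted complement.}
We use Eliashberg's $h$-principle \cite{El89}, in the form given in \cite[Theorems 1.1 and 1.2]{BEM}. Let $K\subset V$ be a closed set with connected complement.
\begin{itemize}
\item[(H1)] A plane field which is contact near $K$ is homotopic, relative to $K$, to a contact structure.
\item[(H2)] Fix a contact germ along $K$ and along a standard overtwisted disc $\Delta\subset V\setminus K$. The inclusion of the contact structures with this germ into the plane fields with this germ is a weak homotopy equivalence.
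\end{itemize}

\begin{lemma}\label{lem engulf}
Let $(V,\xi)$ be a closed connected contact $3$-manifold and let $N\subset V$ be a closed solid torus. Let $O\subset V\setminus N$ be a connected open overtwisted set which contains a knot smoothly isotopic in $V$ to the core of $N$. Then $\phi(N)\subset O$ for some $\phi\in\Cont_0(V)$.
\end{lemma}

\begin{proof}
Choose disjoint standard overtwisted discs $\Delta,\Delta'\subset O$. By general position there is a smooth isotopy $f_t$ of $V$, equal to the identity near $\Delta$, with $f_1(N)\subset O\setminus(\Delta\cup\Delta')$. Put
$$\xi_t=f_t^*\xi,\qquad O'=f_1^{-1}(O\setminus\Delta),\qquad \Delta''=f_1^{-1}(\Delta').$$
Take a tubular neighborhood $N^+\subset O'\setminus\Delta''$ of $N$, and a function $\chi\colon V\to[0,1]$ which is supported in $\Int N^+$ and equals $1$ near $N$.

Evaluate the parameter of $\xi_t$ pointwise. The path $\xi_t$ is then homotopic, with fixed endpoints and fixed germ along $\Delta$, to the concatenation of the two paths of plane fields
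$$t\mapsto\xi_{t(1-\chi)}\qquad\text{and}\qquad t\mapsto\xi_{1-\chi+t\chi}.$$
The first is constant near $N\cup\Delta$. The second is constant outside $N^+$. By (H1), a homotopy supported in $N^+\setminus N$ makes their common endpoint contact.

By (H2), using the disc $\Delta$, we deform the first path into a path of contact structures that is constant near $N\cup\Delta$. By (H2), using the disc $\Delta''$, we deform the second into a path of contact structures that is constant outside a compact subset of $O'$. By (H2) once more, with $K=\emptyset$ and the disc $\Delta$, the new concatenation is homotopic to $\xi_t$ through paths of contact structures with fixed endpoints.

Gray's theorem lifts the new concatenation to a path of diffeomorphisms. It ends at $g_1\circ g_2$, where $g_1$ is the identity on $N$ and $g_2$ is supported in $O'$. The two paths of contact structures are homotopic, so $\phi=f_1\circ(g_1\circ g_2)^{-1}$ belongs to $\Cont_0(V)$. Finally, $\phi(N)=f_1(g_2^{-1}(N))\subset f_1(O')\subset O$.
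\end{proof}

\section{Orbits in non-orderable manifolds.}\label{sec nonord}

\subsection{Classification of displaceable orbits.}

\begin{proof}[Proof of Theorem \ref{thm rest}]
In the standard sphere $N$ lies in a copy of $U_\infty$, so it is displaceable. We may therefore assume that $t_2-t_1\ge\pi$.

If $a<\pi$ or $a^*<\pi$, then $L$ is displaceable by Lemma \ref{lem angles}(i).

If $a^*>\pi$, then $O=\Int N^*$ is overtwisted. It contains a longitude of $N$ pushed slightly outward, so $N$ is displaceable by Lemma \ref{lem engulf}. The case $a>\pi$ is symmetric.

Finally let $a=a^*=\pi$. By Lemma \ref{lem angles}, each of $N$ and $N^*$ contains an overtwisted disc, while their interiors are tight. Suppose that a contactomorphism $\phi$ displaces $L$. By \eqref{sides}, one of $\phi(N),\phi(N^*)$ lies in $\Int N$ or in $\Int N^*$. This places an overtwisted disc in a tight manifold, which is a contradiction.
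\end{proof}

\subsection{Non-orderability.}
We first produce many disjoint copies of a solid torus while keeping the conformal factors bounded.

\begin{lemma}\label{lem copies}
Let $(V,\ker\alpha)$ be a closed connected contact $3$-manifold, and let $N\subset V$ be a closed solid torus with overtwisted complement. There is a constant $c_0$ with the following property. For every $J$ there are $\psi_1,\dots,\psi_J\in\Cont_0(V)$ such that $N,\psi_1(N),\dots,\psi_J(N)$ are pairwise disjoint and $\psi_j^*\alpha/\alpha\le c_0$ on $N$.
\end{lemma}

\begin{proof}
Choose a closed connected oriented surface $\Sigma\subset V\setminus N$ which contains a knot isotopic to the core of $N$, and also a disc bounded by a non-degenerate closed leaf of the characteristic foliation. For example, take the boundary of a slightly larger solid torus and isotope it so that it contains a suitably tilted overtwisted disc. Both properties survive small perturbations, so we may assume that $\Sigma$ is convex \cite{Gir91}. It then has a neighborhood $\Sigma\times(-2,2)\subset V\setminus N$ on which the contact structure is the kernel of
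$$\alpha_0=\beta+u\,ds,\qquad \beta\in\Omega^1(\Sigma),\quad u\in C^\infty(\Sigma).$$
Every neighborhood of $\Sigma$ is overtwisted. By Lemma \ref{lem engulf} there is $\phi\in\Cont_0(V)$ with $\phi(N)\subset\Sigma\times(-1,1)$.

The contact condition says that $\Omega=u\,d\beta+\beta\wedge du$ is an area form. Write $d\beta=\kappa\Omega$, and define a vector field $Y$ on $\Sigma$ by $\iota_Y\Omega=-u\beta$. Then
$$\beta(Y)=0,\qquad \iota_Yd\beta=-\kappa u\beta,\qquad Y(u)=u(1-\kappa u).$$
Hence $X=Y-s\partial_s$ satisfies $\mathcal L_X\alpha_0=-\kappa u\,\alpha_0$. Its time-$T$ flow maps $\Sigma\times(-1,1)$ onto $\Sigma\times(-e^{-T},e^{-T})$.

We claim that the conformal factor $\exp(-\int_0^T\kappa u)$ of this flow is bounded above independently of $T\geq 0$. Choose $0<u_0\le\max|u|$ with $u_0\max|\kappa|\le\frac12$. As long as $|u|\le u_0$ along a trajectory, either $u$ vanishes identically or $|u|$ grows at exponential rate at least $\frac12$. So this part of the trajectory contributes at most $2u_0\max|\kappa|\le1$ to the integral. Now start at the first time $T_0$ at which $|u|\ge u_0$. By the formula for $Y(u)$, the remaining factor equals $e^{-(T-T_0)}u(T)/u(T_0)$, which is at most $\max|u|/u_0$. This proves the claim.

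Given $J$, choose $T$ with $2Je^{-T}<1$. Let $\psi_j$ be $\phi$, followed by the time-$T$ flow of $X$, followed by the translation by $2je^{-T}$ in $s$. The last two maps are extended to $V$ by cutting off their Hamiltonians outside $\Sigma\times[-\frac32,\frac32]$. Translations preserve $\alpha_0$, and the ratio of $\alpha_0$ and $\alpha$ is bounded above and below on this compact set. The lemma follows.
\end{proof}

\begin{proposition}\label{prop nonord}
If $t_2-t_1>\pi$, then $V(t_1,t_2)$ is not orderable.
\end{proposition}

\begin{proof}
The manifold $V(t_1,t_2+2\pi)$ is obtained from $V(t_1,t_2)$ by a full Lutz twist, which does not change the homotopy class of the plane field \cite[Section 4.5]{Geiges}. Both are overtwisted, so they are contactomorphic \cite{El89}. We may therefore assume that $t_2-t_1>2\pi$.

Write $1=h_1+h_2$, where $h_1,h_2\geq 0$ are functions of $t$, each supported in a toric solid torus with overtwisted complement. Their flows preserve $\alpha$. They commute with each other and with the Reeb flow $\gamma^s$.

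Let $h$ be one of the two functions, $f^T\in G$ its flow, and $N$ the corresponding solid torus. Take $c_0$ and $\psi_1,\dots,\psi_J$ from Lemma \ref{lem copies}, with $J\ge4c_0$. Lift the $\psi_j$ to $G$, and choose $c$ with $\gamma^{-c}\preceq\psi_j\preceq\gamma^c$ for all $j$. For $T>0$ put $g_j=\psi_jf^T\psi_j^{-1}$. Since $f^T$ commutes with the Reeb flow,
$$f^Tg_j^{-1}=(f^T\psi_jf^{-T})\,\psi_j^{-1}\preceq\gamma^{2c}.$$
So $f^T\preceq\gamma^{2c}g_j$. The elements $f^T,g_1,\dots,g_J$ are generated by Hamiltonians with disjoint supports, so they commute. If $f^{jT}\preceq\gamma^{2jc}g_j\cdots g_1$, it follows that
$$f^{(j+1)T}\preceq\gamma^{2jc}f^Tg_j\cdots g_1\preceq\gamma^{2(j+1)c}g_{j+1}\cdots g_1 .$$
The product $g_J\cdots g_1$ is generated by a sum of Hamiltonians with disjoint supports, each at most $c_0T$. Therefore $f^{JT}\preceq\gamma^{2Jc+c_0T}$.

We have shown that the time-$S$ flow of $h$ is $\preceq\gamma^{c'+S/4}$, with $c'$ independent of $S>0$. Multiplying these inequalities for $h_1$ and $h_2$ gives $\gamma^S\preceq\gamma^{c''+S/2}$. For large $S$ this says that $\gamma^s\preceq1$ for some $s>0$.
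\end{proof}

\begin{proof}[Proof of Theorem \ref{thm conj}]
In $V(0,2\pi)$ the orbit $\{t=\pi\}$ is the entire fiber $\mu^{-1}(-1,0)$. It is non-displaceable by Theorem \ref{thm rest}, and $V(0,2\pi)$ is not orderable by Proposition \ref{prop nonord}.
\end{proof}

\section{Non-displaceability in tight lens spaces.}\label{sec rigid}

The idea is to resolve the singularity whose link is $V$, and then to cut the resolution along two disjoint solid tori. This produces a configuration of symplectic spheres which cannot exist.

\subsection{Blowing down in homology.}
Let $(Z,\omega)$ be a closed symplectic $4$-manifold with $b_2^+>1$ and canonical class $K$. We identify $H_2(Z)$ with $H^2(Z)$. Twisting the canonical spin$^c$ structure by $B\in H_2(Z)$ gives a spin$^c$ structure with first Chern class $2B-K$. Let $\B$ be the set of those $B$ for which its Seiberg--Witten invariant is non-zero. We use the following results.
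\begin{itemize}
\item[(T)] (Taubes \cite{T94}, \cite{T95}, \cite[Theorem 0.2]{T96}.) We have $0\in\B$. Every $B\in\B$ satisfies $\omega(B)\ge0$ and $B^2-K\cdot B=0$.
\item[(FS)] (Fintushel and Stern \cite[Theorem 1.3]{FS}.) Let $S$ be the class of a smoothly embedded sphere with $S^2<0$. Let $B\in\B$ and $\epsilon=\pm1$. If $\epsilon\,(2B-K)\cdot S\ge-S^2$, then $B+\epsilon S\in\B$.
\end{itemize}

Call a class $S$ {\bf good} if every $B\in\B$ satisfies
$$B\cdot S\le-1-S^2,\qquad\text{and }B+S\in\B\text{ whenever equality holds.}$$
A good class of square $-1$ will be called {\bf exceptional}.

\begin{lemma}\label{lem good}
\begin{itemize}
\item[(i)] A good class has negative square. Exceptional classes $E,E'$ satisfy $E\cdot E'\le0$.
\item[(ii)] The class of an embedded symplectic sphere of negative square is good.
\item[(iii)] If $S$ is good, $E$ is exceptional and $S\cdot E=1$, then $S+E$ is good, and its square is $S^2+1$.
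\item[(iv)] Two embedded symplectic spheres of square $-1$ with different areas have intersection number zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Taking $B=0$ shows that $S^2\le-1$, and that exceptional classes lie in $\B$. Now take $B=E$ and $S=E'$.

(ii) By adjunction $K\cdot S=-2-S^2$, so $(2B-K)\cdot S=2B\cdot S+2+S^2$. Suppose that $B\in\B$ and $B\cdot S\ge-1-S^2$. Then $B+S\in\B$ by (FS). By (T),
$$0=(B+S)^2-K\cdot(B+S)=2(B\cdot S+1+S^2).$$

(iii) Let $B\in\B$, so that $B\cdot E\le0$. We must show that $B\cdot(S+E)\le-2-S^2$ and treat the case of equality.

If $B\cdot E\le-1$, the inequality is clear. Equality forces $B\cdot S=-1-S^2$ and $B\cdot E=-1$. Then $B+S\in\B$ and $(B+S)\cdot E=0$, so $B+S+E\in\B$.

If $B\cdot E=0$, then $B+E\in\B$, and $B\cdot(S+E)=(B+E)\cdot S-1\le-2-S^2$. Equality gives $B+E+S\in\B$.

(iv) Let $E,E'$ be their classes, with $\omega(E)<\omega(E')$. By (i) and (ii), $E\in\B$ and $E\cdot E'\le0$. If $E\cdot E'\le-1$, then $(2E-K)\cdot E'\le-1$, so $E-E'\in\B$ by (FS). This class has negative area, contradicting (T).
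\end{proof}

Part (iii) allows us to blow down using intersection numbers alone. The spheres involved need not be geometrically disjoint.

\subsection{Cutting twice.}
Let $V$ be a tight toric lens space, with the notation of Section \ref{sec lens}. Let $X$ be the symplectic toric manifold with moment polygon
$$\{x\in C\mid\ell_i(x)\ge\varepsilon_i,\ 1\le i\le n\},$$
where the $\varepsilon_i>0$ are chosen so that each inequality defines an edge. Over these edges lies a chain of symplectic spheres $S_1,\dots,S_n$ with $S_i^2=-b_i$. Outside a compact set, $X$ is the positive end of the symplectization of $V$.

A {\bf leg} for the solid torus $N=N_A$ is a sequence of lattice vectors
$$w_0=v_0,\quad w_1=v_0-v_1,\quad w_2,\ \dots,\ w_s\qquad(s\ge1)$$
with two properties. Consecutive vectors form bases of $\Z^2$, and $w_i$ is a positive multiple of $v_0-A_iv_1$, where $0=A_0<A_1<\dots<A_s<A$. Legs for $N^*$ are defined symmetrically.

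Given a leg, cut the polygon by inequalities $\langle x,w_i\rangle\ge-c_i$ for $1\le i\le s$, with $c_i>0$ chosen so that each defines an edge. The corresponding symplectic cut of $X$ contains a chain of symplectic spheres $D_0,\dots,D_{s-1}$, which lie over the bounded edges with normals $w_0,\dots,w_{s-1}$. The sphere $D_0$ meets $S_1$ once. The squares are negative and are given by
$$w_{i-1}+w_{i+1}=-D_i^2\,w_i,\qquad\text{where }w_{-1}=v_1 .$$
In particular $D_0^2=-1$. If all the $c_i$ are multiplied by a large constant, the cuts take place arbitrarily far out in the cone over $\Int N$, and the area of $D_0$ becomes arbitrarily large.

\begin{lemma}\label{lem cut}
Let each of $P,P'\subset V$ be one of the two solid tori bounded by some orbit, and choose a leg for each. Suppose that $P\cap\phi(P')=\emptyset$ for some $\phi\in\Cont_0(V)$. Then there is a closed symplectic $4$-manifold with $b_2^+>1$ that contains symplectic spheres $S_i$, $D_i$ and $D_i'$ with the following intersection numbers:
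\begin{itemize}
\item among the $S_i$ and $D_j$, those of the toric picture for the first leg;
\item among the $S_i$ and $D'_j$, those of the toric picture for the second leg;
\item $D_i\cdot D_j'=0$ for all $i,j$.
\end{itemize}
\end{lemma}

\begin{proof}
Lift a contact isotopy ending at $\phi$ to the symplectization, and cut off its Hamiltonian in the compact part of $X$. This gives a symplectomorphism $\Phi$ of $X$ which is the identity near the $S_i$ and is the homogeneous lift of $\phi$ outside a compact set.

Perform the cuts for the first leg far out in the cone over $P$. Transport the cuts for the second leg by $\Phi$, so that they take place far out in the cone over $\phi(P')$. These cones are disjoint and cutting is local, so both families of cuts can be made at once. Call the result $X'$. It contains the spheres $S_i$ and $D_j$, and the transported spheres $D_j'$.

The first two assertions about intersection numbers hold because $\Phi$ fixes the $S_i$. Apart from $D_0$ and $D_0'$, the spheres of the two legs lie far out in the two disjoint cones. The distant parts of $D_0$ and $D_0'$ also lie in these cones. So $D_0\cdot D_0'$ is the only intersection number between the two legs that could be non-zero. We choose the cuts so that $D_0$ and $D_0'$ have different areas.

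Take a contact form on $V$ which is invariant under the torus on $P$ and under the $\phi$-conjugate torus on $\phi(P')$. Let $r$ be the associated radial function. For large $r_0$, the set $\{r\le r_0\}\subset X'$ is a compact manifold with boundary which contains all our spheres. Near its boundary only the last cut of each leg is visible. After rescaling by $1/r_0$, a neighborhood of the boundary is the symplectic cut of a neighborhood of $\{r=1\}$ in the symplectization of $V$, at two levels that tend to $0$ as $r_0\to\infty$. The cut at level $0$ is a piece of the symplectization of a contact cut of $V$ \cite{Lcuts}. Cuts depend smoothly on the level, and positivity of the symplectic form on the contact planes is an open condition. So for large $r_0$ the set $\{r\le r_0\}$ is a weak symplectic filling.

Attach Weinstein handles along two Legendrian $(2,5)$-torus knots with $tb=3$, lying in disjoint Darboux balls of the boundary. The result is again a weak filling \cite{EH}, and it contains two disjoint surfaces of square $2$. By the theorem of Eliashberg and Etnyre (\cite{El04}, \cite{Et}), it embeds in a closed symplectic manifold, which then has $b_2^+>1$. There $D_0\cdot D_0'=0$ by Lemma \ref{lem good}(iv).
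\end{proof}

\subsection{The obstruction.}

\begin{proposition}\label{prop rigid}
Let $V=L(p,q)$ be a tight toric lens space and let $\phi\in\Cont_0(V)$.
\begin{itemize}
\item[(i)] If $N\cap\phi(N)=\emptyset$, then $A<\delta(p/q)$.
\item[(ii)] If $N\cap\phi(N^*)=\emptyset$, then $A<1$ or $A^*<1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that $A\ge\delta(p/q)$. Disjointness of compact sets is an open condition, so after enlarging $N$ we may assume that $A>\delta(p/q)$. Let $k$, and also $m$ when $b_1$ is odd, be as in Lemma \ref{lem delta}. Use the leg
$$w_i=v_0-iv_1\quad(0\le i\le k),\qquad\text{followed by }\ w_{k+1}=mw_k-v_1\ \text{ if $b_1$ is odd.}$$
In both cases $A_s=\delta(p/q)<A$. We have $D_0^2=-1$ and $D_i^2=-2$ for $0<i<k$. If $b_1$ is odd, there is one more sphere $D_k$, of square $-m-1$.

Apply Lemma \ref{lem cut} with $P=P'=N$ and this leg for both. For $1\le i\le k$ put
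$$E_i=D_0+\dots+D_{i-1},\qquad E_i'=D_0'+\dots+D_{i-1}' .$$
By Lemma \ref{lem good}(ii) and (iii), these $2k$ classes are exceptional. They are pairwise orthogonal, each has intersection number $1$ with $S_1$, and each is orthogonal to $S_2,\dots,S_n$. Repeated use of Lemma \ref{lem good}(iii) shows that
$$G_1=S_1+\sum_{i=1}^k(E_i+E_i')$$
is good, with square $2k-b_1$.

If $b_1=2k$, this square is zero, contradicting Lemma \ref{lem good}(i).

If $b_1=2k+1$, then $G_1$ is exceptional. By Lemma \ref{lem delta}, $S_i^2=-2$ for $2\le i\le m-1$. So the classes $G_i=S_i+G_{i-1}$, for $2\le i\le m-1$, are exceptional as well, and $G_1,\dots,G_{m-1}$ are pairwise orthogonal. The classes
$$F=D_k+E_k,\qquad F'=D_k'+E_k'$$
are good and have square $-m$. They are orthogonal to each other, to all $E_i$ and $E_i'$, and to $S_2,\dots,S_n$, and they have intersection number $1$ with $S_1$. Hence $F\cdot G_i=F'\cdot G_i=1$ for every $i$. By Lemma \ref{lem good}(iii), the classes
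$$H=F+\sum_{i=1}^{m-1}G_i,\qquad H'=F'+\sum_{i=1}^{m-1}G_i$$
are exceptional. But
$$H\cdot H'=2(m-1)-(m-1)=m-1>0,$$
contradicting Lemma \ref{lem good}(i).

\smallskip
(ii) Suppose that $A\ge1$ and $A^*\ge1$. Enlarge $N$ and $N^*$ slightly to solid tori $P$ and $P'$ which both contain a neighborhood of $L$ and still satisfy $P\cap\phi(P')=\emptyset$. Choose a rational ray of $C$, lying over the interior of $P\cap P'$, on which $\ell_0\ge\ell_1$ and $\ell_{n+1}\ge\ell_n$. If $A=1$ or $A^*=1$, the ray of $L$ itself will do. Otherwise any nearby rational ray will do.

Let $w$ be the primitive normal of this ray which is negative on the side of $N$. Subdividing cones into unimodular ones, we find a leg for $P$ ending at $w$ and a leg for $P'$ ending at $-w$. The vectors
$$w=w_s,\ \dots,\ w_1,\ v_0,\ v_1,\ \dots,\ v_{n+1},\ w_1',\ \dots,\ w'_{s'}=-w$$
form a smooth fan whose support is a half-plane. The spheres given by Lemma \ref{lem cut} have the same intersection numbers as the compact curves of this fan. Those curves form a singular fiber of a $\mathbb{CP}^1$-fibration over $\C$, so successive blow-downs of $(-1)$-curves reduce them to a single curve of square $0$.

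Imitate each blow-down by removing the exceptional class from the chain and adding it to its neighbors. By Lemma \ref{lem good}(iii) all classes in the chain remain good. We end with a good class of square $0$, contradicting Lemma \ref{lem good}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lens}]
If $A<\delta(p/q)$, then $N$ is displaceable in $U_{p/q}\subset V$ by Proposition \ref{prop flex}. The same argument applies to $N^*$.

Conversely, suppose that $\phi$ displaces $L$. By \eqref{sides} there are four cases. If $\phi$ displaces $N$ or $N^*$, apply Proposition \ref{prop rigid}(i) to that solid torus. In the other two cases, apply Proposition \ref{prop rigid}(ii) to $\phi$ or to $\phi^{-1}$, and recall that $\delta\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tubes}]
Sufficiency is Proposition \ref{prop flex}. Conversely, an isotopy displacing $N_A$ is supported in $U_{p/q}$ for some rational number $p/q$ with $\max(1,A)<p/q\le R$. It extends to the lens space $L(p,q)$. Proposition \ref{prop rigid}(i) then gives $A<\delta(p/q)\le\delta(R)$.
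\end{proof}

\begin{remark}\label{rem potential}
Suppose that $b_1$ is odd and $b_2=2$. By Lemma \ref{lem delta}, the interval
$$\delta(p/q)\le A<b_1/2$$
is non-empty. On it $\ell_1<\ell_0<\ell_2$. The sequence $\ell_i$ is convex, so $\ell_2<\ell_3<\dots<\ell_{n+1}$. In particular $\ell_{n+1}>\ell_{n-1}$, which means that $A^*>b_n/2\ge\delta(p/q^*)$. By Theorem \ref{thm lens}, all orbits in this interval are non-displaceable.

The potential functions of \cite{WW} do not detect them. Each term of such a potential is indexed by a lattice vector $v$ of the dual cone and has valuation at least $\langle x,v\rangle$. The facet with normal $v_0$ contributes a term of valuation exactly $\ell_0$. By the inequalities above, $v_0$ is the only lattice vector of the dual cone outside $\Z v_1$ with $\langle x,v\rangle\le\ell_0$. So the logarithmic derivative in the direction annihilating $v_1$ has a single leading term, and there is no critical point.

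For all other chains $\delta(p/q)=b_1/2$. The isotopies of Proposition \ref{prop flex} lift to the symplectization, so they also displace the Lagrangian toric fibers of $\C^2/\Z_p$ with $A<b_1/2$. This removes the gap between (A) and (B) on that side of the moment cone.
\end{remark}

\end{document}
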